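# Localization of edge-reinforced random walk on ladders without the magic formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkl and Rolles proved that edge-reinforced random walk on a ladder with large initial weights is a mixture of positive recurrent Markov chains, that its random conductances decay exponentially, and that its position has exponential tails uniformly in time. We give a short proof which never uses a formula for the law of the conductances. Reordering the steps of a path bounds the joint moments of return probabilities, and the Nash-Williams inequality turns this bound into exponential decay. The proof applies to all bounded initial weights on any graph whose spheres about the starting point have bounded size.

## 1. Introduction

Let $G=(V,E)$ be a connected, locally finite simple graph with at least one edge. Fix a root $o$ and initial weights $a_e>0$. *Edge-reinforced random walk* (ERRW) starts at $o$. At each step it crosses an incident edge chosen with probability proportional to its current weight, and that weight increases by $1$. We denote the walk by $(X_t)$ and its law by $P$.

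For a function $x$ on edges, put $x_v=\sum_{e\ni v}x_e$. For positive $x$, let $Q_{v,x}$ be the law of the Markov chain started at $v$ with transition probabilities $x_{\{u,u'\}}/x_u$. Write $|v|$ for the graph distance from $o$ to $v$, and set
$$
S_n=\{v:|v|=n\},\qquad T_n=\sum_{|v|\ge n}\frac{x_v}{x_o},\qquad
\Delta=\Big\{x\in(0,\infty)^E:\sum_e x_e=1\Big\}.
$$
For $x\in\Delta$ the chain is positive recurrent, with stationary law $(x_v/2)_{v\in V}$.

Call the weighted rooted graph **$(w,A)$-narrow** if $|S_n|\le w$ for all $n$ and $a_v\le A$ for all $v$.

**Theorem 1.** *There are constants $\theta\in(0,1)$ and $C,c>0$, depending only on $w$ and $A$, such that the following hold on every finite or infinite $(w,A)$-narrow graph.*

*(a) There is a unique probability measure $\mathbb Q$ on $\Delta$ with $P=\int Q_{o,x}\,\mathbb Q(dx)$.*

*(b) $\int T_n^\theta\,d\mathbb Q\le C\mathrm e^{-cn}$ for all $n\ge0$.*

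*(c) $P(|X_t|\ge n)\le C\mathrm e^{-cn}$ for all $t,n\ge0$.*

This contains the main result of Merkl and Rolles [1, Theorems 2.1, 2.4 and 2.5], which concerns $\mathbb N_0\times H$ for a finite tree $H$ and a sufficiently large constant initial weight. In Section 5 we deduce all of their statements 2.1–2.12, for every positive initial weight.

### Previous proofs

The proof in [1] starts from the Coppersmith–Diaconis "magic formula" for the density of $\mathbb Q$ on a finite graph, proved in [2]. It rewrites this density as a Gibbs measure and relies on the transfer operator and decay estimates of [3, 4].

The simplest later approach I know is a Mermin–Wagner deformation of the density. Merkl and Rolles [5] used it to extend the results of [1] to reflection-symmetric periodic graphs. Their general estimate is [6, Lemma 2.5]. For the vertex-reinforced jump process, which is linked to ERRW by [7], strips are treated in [8], and Sabot [9] gives a particularly short deformation argument. Another available tool is Poudevigne's monotonicity theorem [10], which allows comparison with a one-dimensional model.

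All these methods rest on an explicit density for the environment, whose identification is a substantial theorem in its own right. Angel, Crawford and Kozma [11] prove localization without a density. They need *small* initial weights, the opposite of the regime in [1].

### What is new

The contribution is the proof. To my knowledge it is the first for large initial weights on ladders that uses no density. It also needs no spanning trees, change of variables, entropy estimate, symmetry or continuous-time process. The whole decay argument is in Sections 2 and 3. I claim no improvement in decay rate over the deformation method.

Apart from textbook facts, we use only the following qualitative de Finetti theorem, which [1] also takes as given.

**Fact** (Diaconis–Freedman [12], Rolles [13]; stated in [6, Lemma 2.1]). *Statement (a) holds on every finite connected graph with positive initial weights.*

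The idea is as follows. A walk that arrives at a vertex $z$ carries one more unit of weight at $z$ than a walk started there. Because of this unit, $k$ consecutive returns to $z$ without visiting $o$ have probability $O(k^{-1/2})$. So the Green function at $z$, killed $L$ spheres closer to $o$, is of order one however large $L$ is. For constant conductances on a ladder it would be of order $L$. The conductances must therefore decrease.

Comparing the two descriptions of the walk to bound fractional moments follows the spirit of [11]. The one-point case of Lemma 2 is an elementary counterpart of the Gamma$(1/2)$ law for the inverse diagonal Green function in [14]. The nested killing in that lemma is as in Wilson's algorithm; see [15] for a reinforced version of that algorithm.

## 2. Return probabilities

In Sections 2 and 3 the graph is finite and $(w,A)$-narrow, and $\mathbb E$ denotes integration with respect to $\mathbb Q$. For a finite path $\gamma$, let $p(\gamma)$ be the product of the transition probabilities along $\gamma$ in the environment $x$. If $\gamma$ starts at $o$, then $\mathbb E\,p(\gamma)$ is the probability $P(\gamma)$ that ERRW begins with $\gamma$.

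**Lemma 2.** *Let $z_1,\dots,z_r$ be distinct vertices other than $o$. Let $\rho_j$ be the $Q_{z_j,x}$-probability of returning to $z_j$ before hitting $\{o,z_1,\dots,z_{j-1}\}$. For all integers $k_1,\dots,k_r\ge0$,*
$$
\mathbb E\prod_{j=1}^r\rho_j^{k_j}\le\prod_{j=1}^r\Big(\frac{A}{A+2k_j}\Big)^{1/2}.\tag{1}
$$
*Consequently, for a constant $D\ge1$ depending only on $A$,*
$$
\mathbb E\prod_{j=1}^r(1-\rho_j)^{-1/4}\le D^r.\tag{2}
$$

*Proof.* Let $\gamma_j$ range over the paths from $z_j$ that avoid $\{o,z_1,\dots,z_{j-1}\}$ and end at their $k_j$-th return to $z_j$. If $k_j=0$, this is the path of length zero. Let $\eta$ range over the paths from $o$ that end as soon as they have visited all of $z_1,\dots,z_r$. Then $\sum_{\gamma_j}p(\gamma_j)=\rho_j^{k_j}$ and $\sum_\eta p(\eta)=1$.

Insert each $\gamma_j$ into $\eta$ at the first visit of $\eta$ to $z_j$. The resulting path $\xi$ starts at $o$ and satisfies $p(\xi)=p(\eta)\prod_jp(\gamma_j)$. Hence
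$$
\mathbb E\prod_j\rho_j^{k_j}=\sum_{\eta,\gamma_1,\dots,\gamma_r}P(\xi).\tag{3}
$$

Now perform the same steps in a different order. Release reinforced walkers one after another from $z_r,z_{r-1},\dots,z_1$ and finally $o$. The first uses the initial weights, and each later one uses the weights left by its predecessors. Let $q$ be the product of the probabilities that they follow $\gamma_r,\dots,\gamma_1,\eta$ respectively. In each of our families of paths, no path is a proper initial segment of another. Summing over $\eta$, then $\gamma_1$, and so on up to $\gamma_r$, we get
$$
\sum_{\eta,\gamma_1,\dots,\gamma_r}q\le1.\tag{4}
$$

Both $P(\xi)$ and $q$ are products of one fraction per step: the weight of the edge crossed, divided by the total weight at the vertex left. We compare them, numbering the crossings of each edge and the departures from each vertex by $i=0,1,\dots$. In $q$ this numbering runs over all the walkers together.

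* Crossing number $i$ of $e$ has numerator $a_e+i$. So the products of the numerators agree.
* In $P(\xi)$, departure number $i$ from $v$ has denominator $a_v+2i$ if $v=o$, and $a_v+2i+1$ otherwise.
* In $q$, it has denominator $a_v+2i$ if the current walker started at $v$, and $a_v+2i+1$ otherwise. Indeed, all earlier walkers followed closed paths, so they entered $v$ as often as they left it.

Only the last walker visits $o$. The walker started at $z_j$ makes exactly the first $k_j$ departures from $z_j$, because its predecessors avoid $z_j$. So the denominators differ only at these departures, and
$$
\frac{P(\xi)}{q}=\prod_{j=1}^r\prod_{i=0}^{k_j-1}\frac{a_{z_j}+2i}{a_{z_j}+2i+1}
\le\prod_{j=1}^r\prod_{i=0}^{k_j-1}\Big(\frac{A+2i}{A+2i+2}\Big)^{1/2}.
$$
Here we used $a_{z_j}\le A$ and $b/(b+1)\le\sqrt{b/(b+2)}$. The last product telescopes, so (3) and (4) give (1).

For (2), expand $(1-\rho)^{-1/4}=\sum_{k\ge0}u_k\rho^k$, where
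$$
0<u_k=\prod_{i=1}^k\Big(1-\frac3{4i}\Big)\le(k+1)^{-3/4}.
$$
Applying (1) term by term gives (2) with $D=\sum_ku_k\sqrt{A/(A+2k)}<\infty$. ∎

## 3. Exponential decay

Put $m_k=\sum_{v\in S_k}x_v$, so that $m_0=x_o$. For $0\le j<k$ and $z\in S_k$, let $g_j(z)$ be the expected number of visits to $z$ under $Q_{z,x}$ before hitting $S_j$, counting time $0$. For nonempty $S_k$ define
$$
K(j,k)=\sum_{z\in S_k}g_j(z).
$$

**A lower bound on $K$.** We use two standard facts about finite networks [16, Chapter 2]. First, $g_j(z)=x_zR$, where $R$ is the effective resistance between $z$ and $S_j$. Second, the Nash-Williams inequality states that $R\ge\sum_i(\sum_{e\in\Pi_i}x_e)^{-1}$ for any disjoint edge sets $\Pi_i$, each separating $z$ from $S_j$.

For $j\le i<k$, take $\Pi_i$ to be the edges between $S_i$ and $S_{i+1}$. Their total conductance is at most $m_i$. Summing over $z$, and noting also that $g_j(z)\ge1$, we obtain
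$$
K(j,k)\ge\max\Big\{1,\ \sum_{i=j}^{k-1}\frac{m_k}{m_i}\Big\}.\tag{5}
$$

**An upper bound on $K$.** Let $0=n_0<n_1<\dots<n_r$ and $z_j\in S_{n_j}$. A path from $z_j$ that avoids $S_{n_{j-1}}$ also avoids $o,z_1,\dots,z_{j-1}$. Thus $g_{n_{j-1}}(z_j)\le(1-\rho_j)^{-1}$. There are at most $w^r$ choices of $(z_1,\dots,z_r)$. By (2) and the subadditivity of $s\mapsto s^{1/4}$,
$$
\mathbb E\prod_{j=1}^rK(n_{j-1},n_j)^{1/4}\le B^r,\qquad B:=wD.\tag{6}
$$
The point is that $B$ does not depend on the gaps $n_j-n_{j-1}$.

**Proof of (b) for finite graphs.** Set
$$
L=\lceil(2B)^4\rceil,\qquad\theta=\frac{L+1}{8L}.
$$
Fix $n\ge1$ with $S_n\neq\emptyset$. We slide a window of length $L$ across $[0,n]$. For $k\in\mathbb Z$, let $\bar k$ be the point of $[0,n]$ nearest to $k$, and let $\mu_k=m_{\bar k}$. For $1\le k<n+L$ we have $\overline{k-L}<\bar k$, and we put $K_k=K(\overline{k-L},\bar k)$.

By (5), $K_k$ is at least each of the $L$ ratios $\mu_k/\mu_{k-i}$, $1\le i\le L$: each ratio either equals $1$ or is a term of the sum in (5). So $K_k$ is at least their geometric mean. If $L\le k\le n$, then $K_k$ is at least their sum, and hence at least $L$ times their geometric mean.

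For each $i$, the product $\prod_{k=1}^{n+L-1}\mu_k/\mu_{k-i}$ telescopes to $(m_n/m_0)^i$. Therefore
$$
\prod_{k=1}^{n+L-1}K_k\ \ge\ L^{n-L}\prod_{i=1}^L\Big(\frac{m_n}{m_0}\Big)^{i/L}
=L^{n-L}\Big(\frac{m_n}{m_0}\Big)^{(L+1)/2}.\tag{7}
$$

As $k$ runs through one residue class modulo $L$, the windows $[\overline{k-L},\bar k]$ are consecutive intervals starting at $0$. So (6) applies to each class. By Hölder's inequality,
$$
\mathbb E\prod_{k=1}^{n+L-1}K_k^{1/(4L)}
\le\prod_{s=1}^L\Big(\mathbb E\prod_{k\equiv s\ (\mathrm{mod}\ L)}K_k^{1/4}\Big)^{1/L}
\le B^{(n+L)/L}.\tag{8}
$$
Raise (7) to the power $1/(4L)$ and apply (8):
$$
\mathbb E\Big[\Big(\frac{m_n}{m_0}\Big)^\theta\Big]\le BL^{1/4}\big(BL^{-1/4}\big)^{n/L}\le BL^{1/4}\,2^{-n/L}.
$$
The final bound also holds when $n=0$ or $S_n=\emptyset$. Since $T_n^\theta\le\sum_{k\ge n}(m_k/m_0)^\theta$, statement (b) follows with $c=(\log2)/L$. ∎

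**Proof of (c) for all graphs.** Up to time $t$, ERRW on $G$ has the same law as ERRW on the ball of radius $t+1$ about $o$. This ball is $(w,A)$-narrow, so we may assume that $G$ is finite. As in [1], reversibility gives
$$
Q_{o,x}(X_t=v)=\frac{x_v}{x_o}\,Q_{v,x}(X_t=o)\le\frac{x_v}{x_o}.
$$
Hence $P(|X_t|\ge n)\le\mathbb E\min(1,T_n)\le\mathbb E\,T_n^\theta\le C\mathrm e^{-cn}$. ∎

## 4. The environment on an infinite graph

It remains to pass to the limit in (a) and (b). The compactness argument and the following type of bound are due to Merkl and Rolles [17]. We include the proofs.

**Lemma 3.** *On a finite $(w,A)$-narrow graph, for every edge $e$, endpoint $u$ of $e$, and $\varepsilon>0$,*
$$
\mathbb Q(x_e<\varepsilon x_u)\le2\big(2(A+1)\varepsilon\big)^{a_e/2}.\tag{9}
$$

*Proof.* Given the past, departure number $i$ of ERRW from $u$ uses $e$ with probability at least $a_e/(A+1+2i)$. So the probability that the first $k$ departures from $u$ avoid $e$ is
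$$
\mathbb E\big[(1-x_e/x_u)^k\big]\le\exp\Big(-\sum_{i=0}^{k-1}\frac{a_e}{A+1+2i}\Big)\le\Big(\frac{A+1}{A+1+2k}\Big)^{a_e/2}.
$$
Take $k=\lfloor1/(2\varepsilon)\rfloor$. Then $A+1+2k\ge1/(2\varepsilon)$, and $(1-x_e/x_u)^k\ge1/2$ on the event in (9). ∎

**Proof of (a) and (b) for infinite graphs.** Let $G_N$ be finite connected $(w,A)$-narrow subgraphs containing $o$ and increasing to $G$, for example balls. Let $y^N\in\ell^1(E)$ be the random environment of $G_N$, extended by zero and rescaled so that $y^N_o=1$.

Distances in $G_N$ are at least those in $G$. So $y^N$ satisfies (b) with $T_n$ defined in $G$, uniformly in $N$. Now $T_0$ bounds $\|y^N\|_1$, and $T_n$ bounds the mass of $y^N$ outside a fixed finite set of edges. Thus the laws of the $y^N$ are tight in $\ell^1(E)$.

Let $y$ be a subsequential limit in law. By the portmanteau theorem, $y_o=1$ and $y$ satisfies (b) and (9). Letting $\varepsilon\downarrow0$ in (9) shows that, almost surely, $y_u>0$ implies $y_e>0$ for all $e\ni u$. By connectedness, all $y_e$ are positive.

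A fixed finite path $\gamma$ from $o$ has the same ERRW probability in $G_N$ as in $G$ once $N$ is large. Also $p(\gamma)$ is bounded, and is continuous at every positive environment. Hence $P(\gamma)$ is the expectation of $p(\gamma)$ in the environment $y$. The law $\mathbb Q$ of $y/\|y\|_1$ therefore represents $P$, and it satisfies (b) and (9).

Finally, for $x\in\Delta$, the ergodic theorem shows that the fraction of steps along $e$ converges to $x_e$, $Q_{o,x}$-almost surely. Any representing measure on $\Delta$ is thus the law under $P$ of these limiting fractions. This proves uniqueness and completes the proof of Theorem 1. ∎

Uniqueness identifies every subsequential limit. So the mixing measures of the graphs $G_N$ converge weakly to $\mathbb Q$ on $\ell^1(E)$.

## 5. The statements of Merkl and Rolles

Let $H$ be a finite connected graph with $h\ge2$ vertices. Take $G=\mathbb N_0\times H$ and $G_N=\{0,\dots,N\}\times H$, with root $o=(0,v_0)$ and any constant initial weight $a>0$. Since $|(i,v)|=i+d_H(v_0,v)$, all these graphs are $(h,(h+1)a)$-narrow.

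In [1], the vertex $(i,v)$ has *level* $i\le|(i,v)|$, and the level of an edge is the smaller level of its endpoints. The numbering below is that of [1]. All constants depend only on $h$ and $a$.

**Theorems 2.1, 2.4 and 2.8 (uniform tails, unique positive recurrent mixture, infinite-volume limit).** These follow directly from (c), from (a), and from the last sentence of Section 4, respectively.

**Theorem 2.5 and Corollary 2.6 (decay of the edge weights).** Let $f$ be an edge at $o$ and $e$ an edge of level $n$. Then $x_e\le x_oT_n$. With $\delta=c/(4\theta)$, Markov's inequality, (b) and (9) give
$$
\begin{aligned}
\mathbb Q(x_e>\mathrm e^{-\delta n}x_f)
&\le\mathbb Q(T_n>\mathrm e^{-2\delta n})+\mathbb Q(x_f<\mathrm e^{-\delta n}x_o)\\
&\le C\mathrm e^{-cn/2}+C'\mathrm e^{-a\delta n/2}.
\end{aligned}
$$
This holds on $G$ and on every $G_N$, with the same constants. By Borel–Cantelli, almost surely $x_e\le\mathrm e^{-\delta n}x_f$ for all edges of sufficiently large level $n$. For any fixed edge $f'$, this bound is eventually at most $\mathrm e^{-\delta n/2}x_{f'}$.

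**Corollary 2.2 (logarithmic range).** By (c),
$$
P\Big(\max_{s\le t}|X_s|>\tfrac3c\log t\Big)\le C(t+1)t^{-3}.
$$
This is summable in $t$, so Borel–Cantelli applies.

**Theorem 2.9 (ratios of weights).** If $f$ and $f'$ share a vertex $u$, then $x_f/x_{f'}\ge x_f/x_u$. So (9) gives $\mathbb Q(|\log(x_f/x_{f'})|\ge M)\le C''\mathrm e^{-aM/2}$. Edges $e,e'$ of levels $i,j$ are linked by a chain of at most $\ell=(h+1)\max(|i-j|,1)$ such pairs. Hence
$$
\mathbb Q\big(|\log(x_e/x_{e'})|\ge M\big)\le C''\ell\,\mathrm e^{-aM/(2\ell)}.
$$

**Theorem 2.7 (conditioning on an initial path $\pi$).** By (a) and the Markov property, the future of the conditioned walk has mixing measure $p(\pi)\,\mathbb Q(dx)/P(\pi)$. Uniqueness follows from limiting edge frequencies, as in Section 4.

**Theorems 2.3 and 2.10–2.12 (convergence to equilibrium).** Suppose $H$ is bipartite, for instance a tree. For $x\in\Delta$ the chain is irreducible, has period two, and has stationary law $(x_v/2)$. So under $Q_{o,x}$, the laws of $X_{2t}$ and $X_{2t+1}$ converge in total variation to $(x_v)$ restricted to even and odd vertices, respectively. By the Markov property, the laws of the shifted paths converge as well. Dominated convergence gives the corresponding limits under $P$, and (c) gives their exponential tails.

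The remaining statements of [1], in its Section 2.4, construct the Gibbs-measure coordinates in which its proof is carried out. The argument above replaces that construction, and we neither use nor reprove it.
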